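\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathrm{cost}}

\title{Lower Bounds for Range Reporting on the RAM\\ Beyond Ball-Inheritance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A data structure for orthogonal range reporting stores $n$ points in the plane and lists the $k$ points in a query rectangle. In the word-RAM, query time $O(\lg\lg n+k)$ is possible with $O(n\lg^\eps n)$ words. With linear space and constant time per reported point, the best known query time is $O(n^\eps+k)$, a bound from 1980. Gr\o nlund and Larsen proved a lower bound for ball-inheritance, the subroutine with which the best data structures recover a single point. They left open whether many points can be recovered faster together.

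We prove a lower bound for range reporting itself: linear space and query time $t_0+O(k)$ force $t_0=n^{\Omega(1)}$. The points may be encoded arbitrarily, and the query algorithm may be randomized and use unbounded working memory. We make one assumption, namely that the graph recording which words the query computes from which has small separators. This holds for every recursive program with $O(1)$ words per call. With no assumption at all, we show that linear space and query time $\lg^{O(1)}n+O(k)$ require this graph to have treewidth $\Omega(\lg\lg n)$. The same bounds hold for listing the occurrences of a pattern with a text index of linear size in bits.
\end{abstract}

\section{Introduction}
Orthogonal range reporting asks for a representation of $n$ grid points from which the $k$ points in any axis-parallel rectangle can be listed quickly. When points must be stored as indivisible objects, the space needed for fast queries has long been known, both on a pointer machine~\cite{Cha90} and in external memory~\cite{ASV99}. In the word-RAM, points can be compressed, and this saves space~\cite{Cha88,ABR00}. For polynomially bounded coordinates, Chan, Larsen and P\v{a}tra\c{s}cu~\cite{CLP11} obtain, for any constant $\eps>0$:
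\begin{enumerate}
\item $O(n\lg^\eps n)$ words and time $O(\lg\lg n+k)$;
\item $O(n\lg\lg n)$ words and time $O((1+k)\lg\lg n)$;
\item $O(n)$ words and time $O((1+k)\lg^\eps n)$.
\end{enumerate}
Linear space can be combined with constant time per point, but all known ways of doing so pay a polynomial additive term. The kd-tree~\cite{Ben75} takes $O(\sqrt n+k)$ time, and the structure of Bentley and Maurer~\cite{BM80} takes $O(n^\eps+k)$.

The only general lower bound on the query time is $\Omega(\lg\lg n+k)$. It comes from predecessor search~\cite{PT06} and is the same for all of the above space bounds. Gr\o nlund and Larsen~\cite{GL16} therefore posed the problem of ruling out fast linear space structures, and proved a lower bound for the subroutine behind all three tradeoffs. Kempa and Kociumaka~\cite{KK26} recently transferred that bound to suffix array access. Both results concern the recovery of one specified item. Neither constrains a reporting query, which can share work between its outputs and has an additive term to spend. In this paper we prove lower bounds that allow for both.

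\subsection{Range Reporting in the word-RAM}
Words have $w=\Theta(\lg n)$ bits, with $w\ge\lg n$. A data structure consists of $S$ read-only words, where $2n\le S\le 2^w$, and their contents are an arbitrary function of the input. The query algorithm has unbounded random access working memory. It uses a fixed finite set of operations, each an arbitrary function of at most two words. We write its running time as $t_0+\tau k$ with integers $t_0,\tau\ge1$. Throughout, $n$ is a large power of two, the points lie on an $n\times n$ grid, and $t_0\le\sqrt n$.

\paragraph{The Ball-Inheritance Problem.}
Build a balanced binary tree on the $x$-coordinates, and let every node list its points in order of $y$-coordinate. A ball-inheritance query~\cite{CLP11} gives a node and a position in its list, and asks for the point at that position. The structures of Chan et al.\ find the positions of the $k$ answers and then ask one such query for each. Gr\o nlund and Larsen showed that a ball-inheritance query takes time
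\begin{equation}\label{eq:gl}
\Omega\left(\frac{\lg\lg n}{\lg(S/n)+\lg\lg\lg n}\right).
\end{equation}
They pointed out that a better data structure would have to decompress its points in batches.

\paragraph{Data Flow.}
To discuss such algorithms, we record how an execution combines values. Its \emph{data-flow graph} has a vertex for each executed instruction that
\begin{enumerate}
\item fetches a program constant, a query coordinate or the next random word,
\item applies an operation to earlier values,
\item reads the word of the data structure whose address is an earlier value, or
\item outputs a point whose coordinates are earlier values.
\end{enumerate}
Each vertex is joined to the vertices that produced its operands. Comparisons, jumps, and direct or indirect accesses to the working memory create neither vertices nor edges, and a copy of a value counts as the same value. In particular, the control flow may depend on everything the algorithm has seen, and sorting or permuting values leaves no trace in the graph.

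\begin{definition}
Let $s\ge1$ and $0<\delta\le1$. A graph is \emph{$(s,\delta)$-separable} if every subgraph with $m$ vertices has a set of at most $sm^{1-\delta}$ vertices whose removal leaves two parts, of at most $2m/3$ vertices each, with no edge between them. A data structure with query time $t_0+\tau k$ is $(s,\delta)$-separable if each of its data-flow graphs becomes $(s,\delta)$-separable after deleting at most $t_0$ vertices. It is \emph{separable} if this holds for constants $s$ and $\delta$.
\end{definition}

The deleted vertices allow an unrestricted search phase. Graphs of treewidth less than $s$ are $(s,1)$-separable, and graphs that exclude a fixed minor are $(O(1),1/2)$-separable~\cite{AST90}.

A recursive program with $r$ words per call, counting arguments, return values and global variables, has data flow of treewidth $O(r)$. To see this, arrange the instructions executed by each call in a path, and attach the start of this path to the calling instruction. Let the bag of an instruction hold the vertex it creates, the values of the variables just before and after it, and the values that the current call eventually returns. Every value in a bag can be traced through adjacent bags to its creation, so this is a tree decomposition. Thus kd-trees, range trees, traversals of linked lists, and schemes that decode each point from the previous one are all separable. As far as we know, so is every published word-RAM structure with the bounds listed above.

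\subsection{Our Results}
Our main result is the following tradeoff.

\begin{theorem}\label{thm:main}
Fix $0<\delta\le1$. Every $(s,\delta)$-separable data structure for orthogonal range reporting with $S$ words and query time $t_0+\tau k$ satisfies
$$
s\cdot\left(\frac{\tau S}{n}\right)^{O(\tau)}\ \ge\ \left(\lg\frac{\lg n}{\lg(t_0+\lg n)}\right)^{\delta}.
$$
This also holds for randomized structures if, for each input and query, the execution is correct, within the time bound and $(s,\delta)$-separable in the above sense with probability at least $1/2$.
\end{theorem}

\begin{corollary}\label{cor:main}
For separable data structures:
\begin{enumerate}
\item If $S=O(n)$ and $\tau=O(1)$, then $t_0=n^{\Omega(1)}$.
\item If $t_0=\lg^{O(1)}n$ and $\tau=O(1)$, then $S\ge n(\lg\lg n)^{\Omega(1)}$.
\item If $t_0=\lg^{O(1)}n$ and $S=O(n)$, then $\tau=\Omega(\lg\lg\lg n/\lg\lg\lg\lg n)$.
\end{enumerate}
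\end{corollary}

The first item matches the $O(n^\eps+k)$ bound of Bentley and Maurer up to the value of the exponent. For separable structures of linear size, it rules out query time $O(\lg\lg n+k)$, and even $n^{o(1)}+O(k)$, however the points are compressed. Taking $\delta=1$ in the theorem gives a statement about all word-RAM data structures.

\begin{corollary}\label{cor:width}
Every data structure with linear space and query time $\lg^{O(1)}n+O(k)$ has executions whose data-flow graphs have treewidth $\Omega(\lg\lg n)$.
\end{corollary}

Gr\o nlund and Larsen expected (\ref{eq:gl}) to hold for every structure that decompresses one point at a time, but did not formalize this. The last step of our proof gives such a statement. Call a deterministic structure \emph{$\beta$-pointwise} if a query consists of a search phase reading at most $t_0$ words, followed by one run for each reported point. A run sees the query, the words read in the search phase, and a string of $\beta$ bits that may depend arbitrarily on the input. The runs read at most $\tau k$ words in total, and their computation is unrestricted.

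\begin{theorem}\label{thm:point}
If $\beta+\lg t_0\le\lg^{1-\eps}n$ for a constant $\eps>0$, then every $\beta$-pointwise data structure has $\tau=\Omega(\lg\lg n/(\lg(S/n)+\lg\lg\lg n))$.
\end{theorem}

The hypothesis is needed only for dyadic rectangles with $O(t_0\lg n)$ points. On these, the structures of Chan et al.\ are $O(\lg\lg n)$-pointwise, since the string need only give an offset into an interval of positions found by the search. So Theorem~\ref{thm:point} is tight wherever (\ref{eq:gl}) matches their bounds.

Our bounds carry over to text indexing by the reduction of Chien et al.~\cite{CHSTV15}. For a text of length $N$ over a constant alphabet, the compressed suffix array~\cite{GV05} uses $O(N)$ bits and spends $O(\lg^\eps N)$ time on each occurrence of a pattern. See~\cite{Tha26} for a recent account of the connection between the two problems.

\begin{corollary}\label{cor:text}
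Suppose a separable index of $O(N)$ bits, for texts of length $N$ over four letters, lists the $k$ occurrences of a pattern of length $m$ in time $t_0+O(m+k)$. Then $t_0=N^{\Omega(1)}$.
\end{corollary}

We do not settle the question for unrestricted query algorithms, and item 2 of Corollary~\ref{cor:main} is far from the upper bound of $n\lg^\eps n$ words. The threshold in Corollary~\ref{cor:width} is, however, where the restricted and the unrestricted questions meet. Any structure with query time $O(\lg\lg n+k)$ can answer the queries in our proof by splitting them into rectangles with $\Theta(\lg\lg n)$ points, and its data flow then has treewidth $O(\lg\lg n)$. A treewidth bound of $\omega(\lg\lg n)$ for these queries would thus rule out all such structures of linear size. It would also be an $\omega(\lg\lg n)$ time lower bound for a problem with $O(n\lg n)$ queries, which is more than the cell sampling technique can give~\cite{Lar12,GL16}.

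\paragraph{Technical Contributions.}
The main new step is the Isolation Lemma. It turns an algorithm that spends $\tau$ probes per point \emph{on average over a batch} into one that recovers individual points with $O(\tau)$ probes each. It applies even though the batch passes whole words of state from one point to the next, enough to spell out the next point. We finish with a version of the probe elimination argument of Gr\o nlund and Larsen. That argument is theirs in substance, and we reprove it in the form we need. We also use cell sampling~\cite{Sie04,PTW10,Lar12}, published bits~\cite{PT06}, the division of a graph into regions~\cite{Fre87}, and the halving argument from online learning~\cite{Lit88}. Cutting a computation into short segments and describing the state between them is standard in time-space tradeoffs~\cite{BC82}.

\section{Lower Bound Proof}
Most of the proof takes place in the cell probe model~\cite{Yao81}. A cell probe structure assigns to each input a memory of $S$ cells of $w$ bits. An algorithm is a decision tree whose inner nodes probe cells, and only probes are counted. We write $[m]=\{0,\dots,m-1\}$ and
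$$
L=\lg n,\qquad \alpha=\frac{Sw}{nL}.
$$
Then $\alpha=\Theta(S/n)$, $\alpha\ge2$ and $w\le\alpha L$. To \emph{publish} a cell is to write down its address and contents. This takes at most $3w$ bits, including delimiters.

\subsection{Main Ideas}
We use random inputs with $nL/2$ bits of entropy, and queries with $k\approx t_0w$ points, so that the additive term is negligible. The queries come in $\Lambda\approx L/\lg k$ aspect ratios. Every point lies in one query of each aspect ratio, and it meets different companions in each of them. The aim is to derive $\Omega(nL)$ bits of the input from a shorter string.

A whole query makes too many probes to survive a random sample of the cells. We therefore use separators to cut its execution into \emph{pieces} with at most $t$ probes. A piece can be replayed from a \emph{label} holding the values that enter it. For large $t$, the labels take only a small fraction of a word per reported point. Each single label may still be several words long, however, and we cannot afford it in order to recover just one point.

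To isolate a point $z$, we choose a small random set of \emph{helper} points and publish them, together with the cells that their pieces use frequently. We also publish a random sample of all cells. Since $z$ has many queries, it is likely to have a piece in which all other points are helpers and all but $O(\tau)$ cells are published. We replay this piece without writing down its label. Instead we run all possible labels in parallel, and discard those that disagree with the true addresses and outputs. The total number of halvings of the candidate set is at most the length of the label. The halvings caused by helpers are almost free, because their addresses and outputs can be looked up in the published lists. We pay in full only for those caused by $z$, and on average this is $z$'s share of the label.

The result is a collection of \emph{tokens}, each recovering one point with $O(\tau)$ probes, where a typical point has tokens at many widely different aspect ratios. We then sample cells for $O(\tau)$ rounds. If the tokens of a point keep probing different cells, one of them survives and reveals the point. If two of them stop at the same cell, we can cheaply say that they belong to the same point, and this reveals many of its bits.

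\subsection{Deriving the Lower Bound}\label{sec:derive}

\paragraph{Inputs and Queries.}
An \emph{$(i,i')$-rectangle} is obtained by fixing the first $i$ bits of the $x$-coordinate and the first $i'$ bits of the $y$-coordinate. A \emph{box of depth $i$} is an $(i,L-i)$-rectangle, for $0\le i\le L$. Our inputs are the \emph{nets}, the point sets with exactly one point in every box.

Let $k=2^\kappa$ with $L\le k\le n$, and let $\Lambda$ be the largest power of two that is at most $L/\kappa$. From now on, a \emph{query of level $j\in[\Lambda]$} is a $(j\kappa,L-(j+1)\kappa)$-rectangle. It is a union of $k$ boxes of depth $j\kappa$, so it contains $k$ points of every net. The queries of one level partition the grid, and there are $\Lambda n/k\le n$ queries in all.

\begin{observation}\label{obs:once}
Two distinct points of a net lie together in at most one query.
\end{observation}
\begin{proof}
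If they share queries of levels $j<j'$, they agree on the first $(j+1)\kappa$ bits of $x$ and on the first $L-(j+1)\kappa$ bits of $y$. They are then in the same box.
\end{proof}

\paragraph{Pieces.}
A \emph{decoder} is a map, independent of the input, that takes a query, a \emph{header} of $k$ bits and a \emph{label} of any length, and returns a decision tree. The tree never probes a cell twice, and each leaf holds a list of distinct grid points.

\begin{definition}
A query $q$ is \emph{$(\tau,t,\beta)$-covered} on a net $P$ if there are a header and a set of labels whose runs on the memory of $P$, called \emph{pieces}, satisfy the following:
\begin{enumerate}
\item Each piece makes at most $t$ probes and outputs at most $t$ points. The union of the outputs is $P\cap q$.
\item The pieces make at most $\tau k$ probes in total.
\item The labels have at most $\beta k$ bits in total.
\end{enumerate}
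\end{definition}

\begin{lemma}[Cutting]\label{lem:cut}
Consider a data structure as in Theorem~\ref{thm:main}. Let $k\ge\max\{2wt_0,\tau\}$, and let $t^\delta/s$ exceed a sufficiently large constant. Then there are a cell probe structure with $S$ cells and a decoder such that at least half of all pairs $(P,q)$ are $(\tau+1,t,\beta)$-covered, where $\beta=O(\tau\kappa+\tau ws/t^\delta)$.
\end{lemma}

\paragraph{Tokens.}
Let $R\le\Lambda$ be a power of two and put $D=\kappa\Lambda/R$, so that $RD>L/2$. \emph{Block} $b\in[R]$ consists of the depths $bD,\dots,(b+1)D-1$. A query of level $j$ belongs to the block containing $j\kappa$, so each block has $\Lambda/R$ levels.

A \emph{token} consists of a box of depth less than $RD$ and a decision tree. The block of the token is the block containing the depth of its box. On a net $P$, the point of the token is the point of $P$ in its box. Fix $\eta=2^{-13}$.

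\begin{definition}
An \emph{$(R,T)$-scheme} is a map, independent of the input, from bit strings to lists of tokens whose trees make at most $T$ probes. A string is \emph{helpful} for a net $P$ if it has at most $\eta nL$ bits and its tokens satisfy the following:
\begin{enumerate}
\item Each token outputs its point when run on the memory of $P$.
\item No two tokens have both the same point and the same block.
\item There are at least $nR/64$ tokens.
\end{enumerate}
\end{definition}

The next two lemmas hold for every cell probe structure. The numbers $a_1,a_2\ge2$ are absolute constants.

\begin{lemma}[Isolation]\label{lem:iso}
Let $T=32\tau$ and let $R\ge(\alpha T)^T$ be a power of two. Suppose that at least half of all pairs $(P,q)$ are $(\tau,t,\beta)$-covered, where $\Lambda\ge R^{a_1t}$ and $\beta\le L/(a_1R)$. Then some $(R,T)$-scheme has helpful strings for at least a third of all nets.
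\end{lemma}

\begin{lemma}[Probe Elimination]\label{lem:elim}
If $(\alpha T)^{a_2T}\le R\le\sqrt L$, then every $(R,T)$-scheme has helpful strings for fewer than a third of all nets.
\end{lemma}

We prove Lemmas~\ref{lem:iso}, \ref{lem:elim} and~\ref{lem:cut} in Sections~\ref{sec:iso}, \ref{sec:elim} and~\ref{sec:cut}, respectively. First we derive our results from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\tau\le L$, as the claim is trivial otherwise. Let $k$ be the least power of two that is at least $2wt_0$. Then $\kappa=O(\lg(t_0+\lg n))$. Put $T=32(\tau+1)$, let $R$ be the least power of two that is at least $(\alpha T)^{a_2T}$, and let
$$
t=\left\lceil(a\,s\tau\alpha R)^{1/\delta}\right\rceil
$$
for a large constant $a$. Suppose that $\Lambda\ge R^{a_1t}$. Since $\kappa\le L/\Lambda$, $w\le\alpha L$ and $\tau\le R$, Lemma~\ref{lem:cut} gives covers with
$$
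\beta=L\cdot O\left(\frac{\tau}{\Lambda}+\frac1{aR}\right)\le\frac{L}{a_1R}.
$$
Lemma~\ref{lem:iso}, applied with $\tau+1$, now gives helpful strings for a third of the nets. As $R^2\le\Lambda\le L$, this contradicts Lemma~\ref{lem:elim}. Hence $\lg\Lambda<a_1t\lg R$. The theorem follows because $\Lambda>L/(2\kappa)$ and $R=(\tau S/n)^{O(\tau)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Choose $k$ as above, and let the header of a query hold the words read in its search phase. Let $R$ be the largest power of two that is at most $\sqrt{L/(\beta+\kappa)}$. Then $R=L^{\Omega(1)}$ and $R\le\min\{\Lambda,\sqrt L\}$. On any net, at least half of the $n\Lambda$ runs make at most $2\tau$ probes. So at least half of the $nR$ pairs of a point and a block have such a run, and we make one token from each of these pairs. The tokens are specified by all headers, together with a list for each query that gives the string and the box of each of its tokens. This takes $n\Lambda+n+O(nR(\beta+\kappa))=o(nL)$ bits. By Lemma~\ref{lem:elim}, $R<(2\alpha\tau)^{2a_2\tau}$, which gives the claim.
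\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:text}]
A net has one point $(x,y_x)$ in each column $x$. Concatenate, in order of $x$, the strings $\mathrm{rev}(x)\,\#\,y_x\,\$$, where numbers are written with $L$ bits and $\mathrm{rev}$ reverses a string. The text has length $N=n(2L+2)$, so the index has $O(n)$ words. For the rectangle with prefixes $u$ and $v$, the pattern $\mathrm{rev}(u)\,\#\,v$ has length at most $L+1$ and occurs once for each point in the rectangle. The position of an occurrence determines $x$.

The proof of Lemma~\ref{lem:cut} applies to the index, since the decoder knows the pattern and a pointer into it takes $O(\kappa)$ bits. Add the array of all $y_x$ to the memory, and let each piece turn its positions into points with one more probe each. This at most doubles $t$ and adds $k$ probes per query. The rest of the proof of Theorem~\ref{thm:main} is unchanged, so the same tradeoff holds with $t_0+O(L)$ in place of $t_0$.
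\end{proof}

\subsection{Isolating Points}\label{sec:iso}
We now prove Lemma~\ref{lem:iso}. Since half of all pairs are covered, at least a third of the nets have at least a quarter of their queries covered. Fix such a net $P$, and fix a header and pieces for each covered query. We construct a helpful string for $P$.

An \emph{incidence} is a pair $(q,z)$ with $q$ covered and $z\in P\cap q$. There are at least $n\Lambda/4$ incidences. For each of them, fix a piece $\pi(q,z)$ of $q$ that outputs $z$. We use the parameters
$$
p=\frac1{a_0\alpha},\qquad \varphi=\frac{p^T}{1024\,TR},\qquad \rho=\frac{p\varphi}{\tau},
$$
where $a_0$ is a large absolute constant, chosen before $a_1$. Since $R\ge(\alpha T)^T$, each of $1/p$, $1/\varphi$ and $1/\rho$ is $R^{O(1)}$. Taking $a_1$ large therefore makes every quantity of the form $R^{O(t)}/\Lambda^{1/4}$ as small as we wish. The same goes for $1/\kappa\le1/\lg\Lambda$. In particular, $\varphi\ge\Lambda^{-1/4}$ and $t/\varphi\le\Lambda$.

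\paragraph{Classifying Cells.}
For a cell $c$, let $m(c)$ be the number of covered queries that have a piece probing $c$. For a point $z$, let $m(c,z)$ be the number of incidences $(q,z)$ such that $\pi(q,z)$ probes $c$. Then
$$
\sum_c m(c)\le\tau n\Lambda\qquad\text{and}\qquad\sum_c m(c,z)\le t\Lambda .
$$
Call $c$ \emph{popular} if $m(c)>\Lambda^{5/4}$. There are at most $\tau n/\Lambda^{1/4}$ popular cells. A cell that is not popular is \emph{shared for $z$} if $m(c,z)\ge\Lambda^{3/4}$, and \emph{frequent for $z$} if $m(c,z)\ge\varphi\Lambda$. A frequent cell is also shared. Each point has at most $t/\varphi\le\Lambda\le k$ frequent cells.

A piece may make $t$ probes, but the next lemma shows that on average only $O(\tau)$ of them are shared for any one of its points.

\begin{lemma}\label{lem:shared}
The sum of $m(c,z)$ over all pairs $(c,z)$ with $c$ shared for $z$ is at most $2\tau n\Lambda$.
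\end{lemma}
\begin{proof}
Fix a cell $c$ that is not popular and put $\theta=\Lambda^{3/4}$. For each $z$ for which $c$ is shared, let $Q_z$ be the set of queries counted by $m(c,z)$. These sets have size at least $\theta$, and their union has size at most $m(c)$. By Observation~\ref{obs:once}, any two of them have at most one common element. So the union of any $r\le\theta$ of them has size at least
$$
\sum|Q_z|-\binom r2\ \ge\ \frac12\sum|Q_z|\ \ge\ \frac{r\theta}2 .
$$
For $r=\lfloor\theta\rfloor$ this would exceed $\Lambda^{5/4}\ge m(c)$. There are thus fewer than $\theta$ sets, and the inequality applied to all of them gives $\sum_z|Q_z|\le2m(c)$. Now sum over $c$.
\end{proof}

It follows that there are at most $2\tau n/\varphi$ pairs $(c,z)$ with $c$ frequent for $z$.

Let $Y$ contain all popular cells, and each other cell independently with probability $p$. Independently of $Y$, make each point of $P$ a \emph{helper} with probability $\rho$, independently of the other points.

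\paragraph{Charging for a Label.}
The \emph{steps} of a piece $\pi$ are its probes in order, followed by its outputs in order. We give some of the steps an \emph{owner}. An output is owned by the point that is output. A probe whose cell is frequent for some output of $\pi$ is owned by the first such output. All other probes are \emph{unowned}. Ownership does not depend on $Y$ or on the helpers. We call $\pi$ \emph{visible} if the cells of all its unowned probes are in $Y$.

Suppose $\pi$ is visible and its label has $\ell$ bits. We define a filtering process on \emph{candidates}. Initially these are all $2^\ell$ labels of that length. Each stands at the root of the tree that the decoder returns for it, given the query and header of $\pi$. We go through the steps of $\pi$. In a probe step, a candidate at an inner node \emph{proposes} the cell probed at that node. In the $i$'th output step, a candidate at a leaf with at least $i$ points proposes the $i$'th of them. Candidates that propose nothing are dropped. In addition:
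\begin{enumerate}
\item In an unowned step, we drop the candidates that propose a cell outside $Y$.
\item In an owned step, we drop the candidates whose proposal differs from that of $\pi$.
\end{enumerate}
After a probe step, each remaining candidate advances according to the contents of the cell it proposed. The label of $\pi$ is never dropped.

In an owned step, order the proposed values by decreasing number of proposers, breaking ties by value. The \emph{rank} of the step is the position of $\pi$'s proposal in this order. A step of rank $r$ shrinks the candidate set by a factor of at least $r$, so the product of all ranks is at most $2^\ell$.

When $\pi(q,z)$ is visible, let $\cost(q,z)$ be the sum of the logarithms of the ranks of those of its steps that $z$ owns. This is a function of $Y$. Define
$$
\mu(q,z)=\E\big[\cost(q,z)\mid\pi(q,z)\text{ is visible}\big].
$$
The incidences assigned to one piece are conditioned on the same event and own disjoint sets of steps. Their values of $\mu$ therefore sum to at most the length of its label. Summing over all pieces gives
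\begin{equation}\label{eq:cost}
\sum_{(q,z)}\mu(q,z)\le\beta n\Lambda .
\end{equation}

\paragraph{Finding Isolated Points.}
Call an incidence $(q,z)$ \emph{usable} if $\pi(q,z)$ probes at most $T=32\tau$ cells that are shared for $z$, and $\mu(q,z)\le16\beta$. By Lemma~\ref{lem:shared} and (\ref{eq:cost}), each condition fails for at most $n\Lambda/16$ incidences. So at least $n\Lambda/8$ incidences are usable.

Put $\nu=\Lambda/(16R)$. A pair $(z,b)$ of a point and a block is \emph{rich} if $z$ has at least $\nu$ usable incidences with queries in block $b$. The other pairs account for at most $n\Lambda/16$ usable incidences, and no pair has more than $\Lambda/R$. Hence at least $nR/16$ pairs are rich.

We say that $(z,b)$ is \emph{served} if there is a usable incidence $(q,z)$, with $q$ in block $b$, such that $\pi(q,z)$ is visible, all its outputs other than $z$ are helpers, and $\cost(q,z)\le128\beta$.

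\begin{lemma}\label{lem:served}
Every rich pair is served with probability at least $1/2$.
\end{lemma}
\begin{proof}
Take $\nu$ usable incidences $(q_1,z),\dots,(q_\nu,z)$ of the pair. Let $U_i$ be the set of cells of unowned probes of $\pi(q_i,z)$ that are not popular. No cell of $U_i$ is frequent for $z$, and at most $T$ of them are shared for $z$. Let $E_i$ be the event that $U_i\subseteq Y$ and that all outputs of $\pi(q_i,z)$ other than $z$ are helpers. Then $\Pr[E_i]\ge(p\rho)^t$. Put
$$
X_i=\frac{\mathbf 1[E_i]}{\Pr[E_i]},\qquad X=\sum_iX_i,\qquad\text{so that }\E[X]=\nu .
$$

By Observation~\ref{obs:once}, the events $E_i$ concern disjoint sets of helpers. Thus $\E[X_iX_j]=p^{-|U_i\cap U_j|}$ for $i\ne j$, and the covariance is zero when $U_i$ and $U_j$ are disjoint. Fix $i$. There are at most $t\Lambda^{3/4}$ indices $j$ for which $U_i\cap U_j$ contains a cell that is not shared for $z$, and for these we use $|U_i\cap U_j|\le t$. For every other $j$, the intersection consists of shared cells and has size at most $T$. As none of these cells is frequent, it is non-empty for at most $T\varphi\Lambda$ such indices. Therefore
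$$
\frac{\mathrm{Var}[X]}{\nu^2}\le\frac{(p\rho)^{-t}+t\Lambda^{3/4}p^{-t}+T\varphi\Lambda p^{-T}}{\nu}\le\frac{R^{O(t)}}{\Lambda^{1/4}}+\frac1{64}\le\frac1{16}.
$$
By Chebyshev's inequality, $X\ge\nu/2$ with probability at least $3/4$.

Let $W=\sum_iX_i\cost(q_i,z)$, where a term is zero if $E_i$ fails. The helpers are independent of $Y$, so $\E[W]=\sum_i\mu(q_i,z)\le16\beta\nu$. By Markov's inequality, $W\le64\beta\nu$ with probability at least $3/4$. When both events hold, the weighted average $W/X$ is at most $128\beta$. Some $i$ then satisfies both $E_i$ and $\cost(q_i,z)\le128\beta$.
\end{proof}

The expected number of served pairs is at least $nR/32$, and there are $nR$ pairs. So with probability at least $1/64$, at least $nR/64$ pairs are served. We make one token for each served pair $(z,b)$, from an incidence $(q,z)$ that serves it. If $q$ has level $j$, the box of the token is the box of depth $j\kappa$ containing $z$.

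\paragraph{Encoding.}
The string has the following parts.
\begin{enumerate}
\item The headers of all queries, with zeros for queries that are not covered.
\item The popular cells, published.
\item The other cells of $Y$, published.
\item For each helper, its coordinates and the published list of its frequent cells.
\item For each query $q$, the list of its tokens. The token made from $(q,z)$ is described by
\begin{enumerate}
\item the position of its box among the $k$ boxes of that depth in $q$;
\item the length $\ell\le\beta k\le k^2$ of the label of $\pi(q,z)$;
\item for each step of $\pi(q,z)$, whether it is a probe or an output, and whether it is unowned, owned by $z$, or owned by another point;
\item for each step owned by another point, the index of that point among the helpers in $q$ and, for a probe, the index of the cell in that helper's list;
\item for each step owned by $z$, its rank $r$, in a prefix-free code with at most $2\lg r+1$ bits.
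\end{enumerate}
\end{enumerate}

\paragraph{Decoding.}
The decision tree of a token carries out the filtering process. It knows $q$, the header and $\ell$, and hence the initial candidates. It handles a step as follows.
\begin{enumerate}
\item An unowned step needs only the set $Y$ and the contents of its cells. These are in parts 2 and 3.
\item In a step owned by another point, (d) and part 4 give the true proposal and, for a probe, the contents of the cell.
\item In a step owned by $z$, the current candidates and the rank give the true proposal. If it is a cell, the tree probes it. If it is a point, it is $z$, and the tree outputs it.
\end{enumerate}
All cells that the tree probes are frequent for $z$, and hence shared for $z$. Since $(q,z)$ is usable, there are at most $T$ of them. The decoding uses nothing about $P$ beyond the string and the probed cells. It thus defines one $(R,T)$-scheme for all nets, once we cut off all trees after $T$ probes and map malformed strings to the empty list.

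\paragraph{Analysis.}
Part 1 has $n\Lambda\le nL/\kappa$ bits, and part 2 has at most $3\alpha\tau nL/\Lambda^{1/4}$ bits. In part 5, items (a)--(d) take $O(t\kappa)$ bits per token, and item (e) takes at most $2\cost(q,z)+2t=O(\beta+t)$ bits. Together, parts 1, 2 and 5 have
$$
nL\cdot O\left(\frac1\kappa+\frac{\alpha\tau}{\Lambda^{1/4}}+\frac{Rt}{\Lambda}+\frac{R\beta}{L}\right)
$$
bits. This is at most $\eta nL/2$ when $a_1$ is large. The expected length of parts 3 and 4 is
$$
O\left(pSw+\rho nL+\rho\cdot\frac{\tau n}{\varphi}\cdot w\right)=O(p\alpha nL)=O(nL/a_0).
$$
We choose $a_0$ so that this is at most $\eta nL/200$. These two parts then exceed $\eta nL/2$ bits with probability at most $1/100<1/64$. Some choice of $Y$ and of the helpers therefore gives at least $nR/64$ tokens and at most $\eta nL$ bits. The resulting string is helpful for $P$, which proves Lemma~\ref{lem:iso}.

\subsection{Eliminating Probes}\label{sec:elim}
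We now prove Lemma~\ref{lem:elim}, following the strategy of~\cite{GL16}. We begin by describing nets in terms of independent bits.

A \emph{switch of depth $i\in[L]$} is an $(i,L-i-1)$-rectangle. There are $nL/2$ switches. Each is the union of two boxes of depth $i$, and also of two boxes of depth $i+1$. A \emph{setting} of the switch is one of the two matchings between these pairs. A net has two points in each switch, and it sets the switch by matching the boxes that contain the same point.

\begin{observation}\label{obs:switch}
This gives a bijection between nets and settings of all switches. Moreover, the boxes of depths $i<i'$ containing a point $z$ of a net determine the switches of depths $i,\dots,i'-1$ containing $z$, and their settings.
\end{observation}
\begin{proof}
Any settings partition the boxes into $n$ paths, each leading from a row $y$ at depth $0$ to a column $x$ at depth $L$. Each step on a path appends a bit to the $x$-prefix and removes a bit from the $y$-prefix. So the path consists of exactly the boxes containing $(x,y)$, and these $n$ points form the unique net with the given settings. For the second claim, the two boxes give the first $i'$ bits of the $x$-coordinate of $z$ and the first $L-i$ bits of its $y$-coordinate. These bits determine all boxes of $z$ of depths $i,\dots,i'$.
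\end{proof}

Fix a net $P$ with a helpful string. Call a cell \emph{crowded} if more than $L^2$ tokens probe it on the memory of $P$. In this section we use the parameters
$$
p=\frac{\eta^2}{\alpha T},\qquad h=\left\lceil\frac{\ln(4T)}p\right\rceil,\qquad B=8Th .
$$
Since $B=O(\alpha T^3)$, we have $B^T\le R/128$ when $a_2$ is large. Choose independent sets $Y_1,\dots,Y_T$, each containing every cell independently with probability $p$.

A token \emph{passes round $u$} if it has passed all earlier rounds, and either it makes fewer than $u$ probes or its $u$'th probe is to a crowded cell or a cell of $Y_u$. A token that passes all $T$ rounds \emph{finishes}. Every other token \emph{stops} at the cell it probes in the first round that it does not pass. A token is \emph{settled} if some token with the same point finishes, or if two tokens with the same point, one in an earlier block and one in a later block, stop at the same cell.

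\begin{lemma}\label{lem:settled}
The expected number of settled tokens is at least $nR/256$.
\end{lemma}
\begin{proof}
Order the tokens of each point by block and divide them into groups of $B^T$ consecutive tokens, leaving fewer than $B^T$ over. The groups contain at least $nR/64-nB^T\ge nR/128$ tokens. It suffices to show that in expectation at least half of each group is settled.

Place the tokens of a group, in order, at the leaves of a complete $B$-ary tree of height $T$. A node of height $u\ge1$ is \emph{alive} if some token below it passes round $u$, and all leaves are alive. If the root is alive, the whole group is settled.

Consider a node $v$ of height $u\ge1$ and condition on $Y_1,\dots,Y_{u-1}$. From each living child of $v$, choose as its representative the first token that has passed $u-1$ rounds. If some representative makes no further probe, or next probes a crowded cell, then $v$ is alive. Suppose this is not the case. Call $v$ \emph{unlucky} if the representatives next probe at least $h$ distinct cells and $v$ is nevertheless dead. This has probability at most $(1-p)^h\le1/(4T)$.

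If $v$ is dead but not unlucky, then all representatives stop, at fewer than $h$ distinct cells. Call a living child \emph{extreme} if its representative is the first or the last one to stop at its cell. There are fewer than $2h$ extreme children, and all tokens below the other living children are settled.

An unsettled token has a lowest dead ancestor $v$, and it lies below a living child of $v$. So either $v$ is unlucky or that child is extreme. Summing over the $T$ heights, the expected fraction of unsettled tokens is at most $T(1/(4T)+2h/B)=1/2$.
\end{proof}

There are at most $nR$ tokens, so with probability at least $1/512$, at least $nR/512$ of them are settled. Publishing $Y_1,\dots,Y_T$ takes at most $3wTpS=3\eta^2nL$ bits in expectation. It takes more than $\eta nL$ bits with probability at most $3\eta<1/512$. We fix sets that settle at least $nR/512$ tokens and take at most $\eta nL$ bits.

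\paragraph{Encoding.}
We write down the following.
\begin{enumerate}
\item The helpful string and its length.
\item The crowded cells and the sets $Y_1,\dots,Y_T$, published.
\item For each token that stops, a pointer to the deepest token that has the same point and stops at the same cell. The pointer is an index into the list of all tokens stopping at that cell. The cell is not crowded, so this takes $O(\lg L)$ bits.
\end{enumerate}

\paragraph{Decoding.}
From parts 1 and 2 we run every token until it finishes or stops. This also gives the lists needed to read part 3. A finishing token gives its point, and hence the boxes of that point at depths $0$ and $L$. A pointer gives two boxes that contain the same point. We output all switch settings that Observation~\ref{obs:switch} derives from these pairs of boxes.

\paragraph{Analysis.}
There are at most $nRT/L^2$ crowded cells. Since $\alpha T\le R\le\sqrt L$, publishing them takes at most $3n$ bits. The pointers take $O(n\sqrt L\lg L)$ bits. As $L\ge R^2\ge4^{a_2}$, the whole encoding has at most $3\eta nL$ bits when $a_2$ is large.

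For a settled token with point $z$ and block $b$, the decoding outputs the settings of the switches containing $z$ at all $D$ depths of $b$. Different tokens give different pairs $(z,b)$, and each switch contains two points. So the decoding correctly outputs the settings of at least
$$
\frac12\cdot\frac{nR}{512}\cdot D\ \ge\ \frac{nL}{2048}=4\eta nL
$$
distinct switches. By Observation~\ref{obs:switch}, a fixed string that decodes to this many settings is correct for at most a $2^{-4\eta nL}$ fraction of the nets. There are fewer than $2^{3\eta nL+1}$ strings of at most $3\eta nL$ bits. The fraction of nets with a helpful string is thus below $2^{1-\eta nL}<1/3$. This proves Lemma~\ref{lem:elim}.

\subsection{Finding Pieces}\label{sec:cut}
It remains to prove Lemma~\ref{lem:cut}. By averaging, we fix the random words used in preprocessing and in queries so that, for at least half of the pairs $(P,q)$, the execution is correct, within the time bound and $(s,\delta)$-separable. These words are built into the decoder.

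Consider such an execution. Its data-flow graph has at most $t_0+\tau k\le(\tau+1)k$ vertices. The value of a vertex is a word or, for an output, a point, so it has at most $2w$ bits. The header holds the values of the at most $t_0$ deleted vertices, which fit because $k\ge2wt_0$. Let $G$ be the $(s,\delta)$-separable graph that remains.

\paragraph{Regions.}
We divide $G$ recursively, as in~\cite{Fre87}. A set of at most $t$ vertices becomes a \emph{region}. For a set of $m>t$ vertices, we take a separator of size at most $sm^{1-\delta}\le m/6$, add it to both parts, and recurse on the two resulting sets. Every vertex and every edge of $G$ ends up inside some region.

The two sets have at most $5m/6$ vertices each, and at most $m(1+s/m^\delta)$ together. On any path of the recursion, the $i$'th last set that is split thus has more than $t(6/5)^{i-1}$ vertices. By induction, the total size of the regions is at most $|G|$ times the largest product of the factors $1+s/m^\delta$ along a path. This is at most
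$$
|G|\cdot\exp\left(\frac s{t^\delta}\sum_{i\ge0}(5/6)^{\delta i}\right)=|G|\left(1+O\left(\frac s{t^\delta}\right)\right).
$$
Call a vertex \emph{inner} if it lies in only one region, and a \emph{boundary} vertex otherwise. All neighbours in $G$ of an inner vertex lie in its region. A boundary vertex in $r\ge2$ regions adds $r-1\ge r/2$ to the excess over $|G|$. So boundary vertices occur $O(\tau ks/t^\delta)$ times in total.

\paragraph{Labels.}
The label of a region lists its vertices in order of execution. For a boundary vertex it gives the value. For an inner vertex it gives the instruction and pointers to the operands. Each operand is an earlier vertex of the region or an entry of the header, and a random word is given by its index. Since $\tau\le k$, an inner vertex takes $O(\kappa)$ bits. Each output vertex of $G$ is marked in one region that contains it. Each deleted output vertex gets a label of its own, consisting of a pointer into the header.

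Given a label, the decoder evaluates the listed vertices in order and probes a cell for each inner vertex that reads the data structure. It then outputs the marked points. It omits repeated probes and outputs, and it outputs nothing on a malformed label. On the memory of $P$, each label reproduces the values of the execution. So every piece makes at most $t$ probes and has at most $t$ outputs, and together the pieces output $P\cap q$. Each inner vertex is evaluated in only one piece, so there are at most $(\tau+1)k$ probes in total. The labels have $O(\tau k\kappa+\tau kws/t^\delta)$ bits in total. This proves Lemma~\ref{lem:cut}.

\begin{thebibliography}{99}

\bibitem{AST90} N.~Alon, P.~Seymour, and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.}, 3(4), 1990.

\bibitem{ABR00} S.~Alstrup, G.~S. Brodal, and T.~Rauhe. New data structures for orthogonal range searching. In \emph{FOCS}, 2000.

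\bibitem{ASV99} L.~Arge, V.~Samoladas, and J.~S. Vitter. On two-dimensional indexability and optimal range search indexing. In \emph{PODS}, 1999.

\bibitem{Ben75} J.~L. Bentley. Multidimensional binary search trees used for associative searching. \emph{Commun. ACM}, 18(9), 1975.

\bibitem{BM80} J.~L. Bentley and H.~A. Maurer. Efficient worst-case data structures for range searching. \emph{Acta Informatica}, 13, 1980.

\bibitem{BC82} A.~Borodin and S.~Cook. A time-space tradeoff for sorting on a general sequential model of computation. \emph{SIAM J. Comput.}, 11(2), 1982.

\bibitem{CLP11} T.~M. Chan, K.~G. Larsen, and M.~P\v{a}tra\c{s}cu. Orthogonal range searching on the RAM, revisited. In \emph{SoCG}, 2011.

\bibitem{Cha88} B.~Chazelle. A functional approach to data structures and its use in multidimensional searching. \emph{SIAM J. Comput.}, 17(3), 1988.

\bibitem{Cha90} B.~Chazelle. Lower bounds for orthogonal range searching: I. The reporting case. \emph{J. ACM}, 37(2), 1990.

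\bibitem{CHSTV15} Y.-F. Chien, W.-K. Hon, R.~Shah, S.~V. Thankachan, and J.~S. Vitter. Geometric BWT: Compressed text indexing via sparse suffixes and range searching. \emph{Algorithmica}, 71(2), 2015.

\bibitem{Fre87} G.~N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J. Comput.}, 16(6), 1987.

\bibitem{GL16} A.~Gr\o nlund and K.~G. Larsen. Towards tight lower bounds for range reporting on the RAM. In \emph{ICALP}, 2016. Preprint on arXiv, 2014.

\bibitem{GV05} R.~Grossi and J.~S. Vitter. Compressed suffix arrays and suffix trees with applications to text indexing and string matching. \emph{SIAM J. Comput.}, 35(2), 2005.

\bibitem{KK26} D.~Kempa and T.~Kociumaka. Cell-probe lower bounds and complexity-preserving reductions for suffix array queries. arXiv:2608.19172, 2026.

\bibitem{Lar12} K.~G. Larsen. Higher cell probe lower bounds for evaluating polynomials. In \emph{FOCS}, 2012.

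\bibitem{Lit88} N.~Littlestone. Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. \emph{Machine Learning}, 2(4), 1988.

\bibitem{PTW10} R.~Panigrahy, K.~Talwar, and U.~Wieder. Lower bounds on near neighbor search via metric expansion. In \emph{FOCS}, 2010.

\bibitem{PT06} M.~P\v{a}tra\c{s}cu and M.~Thorup. Time-space trade-offs for predecessor search. In \emph{STOC}, 2006.

\bibitem{Sie04} A.~Siegel. On universal classes of extremely random constant-time hash functions. \emph{SIAM J. Comput.}, 33(3), 2004.

\bibitem{Tha26} S.~V. Thankachan. Compressed inverse suffix arrays. arXiv:2607.17287, 2026.

\bibitem{Yao81} A.~C.-C. Yao. Should tables be sorted? \emph{J. ACM}, 28(3), 1981.

\end{thebibliography}
\end{document}
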